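\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\F}{\mathbb{F}_q[t]}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
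\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{denom}
\renewcommand\phi\varphi
\numberwithin{equation}{section}

\title{Sárközy's theorem in $\mathbb{F}_q[t]$ via a fourth moment estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $A\subseteq\{f\in\F:\deg f\le N\}$ be a set in which no difference equals $P-1$ with $P$ irreducible. We prove that
\[|A|\le q^{(N+1)(\theta_q+o(1))},\qquad \theta_q=\min\left\{\frac34,\ \frac23+\frac{22}{\log_2q}\right\}.\]
The previous exponents were $11/12$, due to Fan and Lott, and $7/8$ for $q=2$, due to Kowalska. For large $q$ we pass the exponent $3/4$ that the Riemann Hypothesis gives for exponential sums over irreducibles. We do so by proving nearly square-root cancellation in the fourth moment, in every characteristic. We also observe that such a set can have $q^{(N+1)/p}$ elements, so the extremal size is a power of $q^N$.
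\end{abstract}

\tableofcontents

\section{Introduction}

Let $D(N)$ be the largest size of a set $A\subseteq\{1,\dots,N\}$ such that $a-a'+1$ is never prime for $a,a'\in A$. Sárközy \cite{Sar} proved in 1978 that $D(N)=o(N)$. His bound was improved by Lucier \cite{Luc}, by Ruzsa and Sanders \cite{RS} and by Wang \cite{Wang}. Green \cite{Green,GreenGRH} then obtained a power saving through the van der Corput property.

\begin{thmA}[Green]
There is $c>0$ with $D(N)\ll N^{1-c}$. Under GRH, $D(N)\ll_\epsilon N^{11/12+\epsilon}$.
\end{thmA}

Gu and Nguy\^en \cite{GN} give another treatment of the conditional case, with a larger exponent. In the other direction, Ruzsa's construction \cite{Ruzsa} produces sets of size $N^{o(1)}$.

We study the same question over $\F$. Let $D_q(N)$ be the largest size of a set $A$ of polynomials of degree at most $N$ such that $a-a'+1$ is never irreducible for $a,a'\in A$. As in \cite{FL}, the irreducible polynomial is not required to be monic. The first bounds are due to L\^e and Spencer \cite{LS}. Green's method was brought to this setting independently by Fan and Lott \cite{FL} and by Kowalska \cite{Kow}.

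\begin{thmB}[Fan--Lott, 2025]
For odd $q$ we have $D_q(N)\ll_{q,\epsilon}q^{(N+1)(11/12+\epsilon)}$. For every $q$ there is $c_q>0$ such that $D_q(N)\ge\exp(c_qN/\log N)$ for large $N$.
\end{thmB}

\begin{thmC}[Kowalska, 2025]
We have $D_2(N)\ll_\epsilon2^{(N+1)(7/8+\epsilon)}$.
\end{thmC}

Our main result improves both the upper and the lower bound, for every $q$.

\begin{thm}\label{main}
Let $q$ be a power of a prime $p$, and let $\epsilon>0$. Then
\[D_q(N)\ll_{q,\epsilon}q^{(N+1)(3/4+\epsilon)}\qquad\text{and}\qquad D_q(N)\ll_q2^{22N}q^{2(N+1)/3}.\]
Moreover, $D_q(N)\ge q^{(N+1)/p}$ for all $N\ge1$.
\end{thm}

Thus the exponent $2/3+\epsilon$ is admissible for every fixed $q\ge2^{22/\epsilon}$, whatever the characteristic. We have not optimized the constant $22$, and the second upper bound is the stronger one when $q>2^{264}$. The lower bound is elementary: one takes the $p$th powers. It shows that the analogue of the expected bound $D(N)=N^{o(1)}$ is false over every finite field. Section \ref{sec:lower} has two further constructions.

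The proofs of Theorems B and C multiply the von Mangoldt function by a weight that makes all major arc contributions essentially nonnegative. The length of that weight is then lost on the minor arcs. We use Green's idea of such a weight, but only for denominators of degree at most about $\eta N$ with $\eta$ arbitrarily small. The other major arcs become negligible once $A$ is restricted to a suitable residue class (Proposition \ref{major}). This step is in the spirit of the energy estimates for rational numbers of Bloom and Maynard \cite{BM} and the level-$d$ inequality of Green and Sawhney \cite{GS}. Together with the exponential sum estimate of Hayes \cite{Hayes}, it gives the exponent $3/4$.

To go further we prove the following estimate. For a linear form $L$ on the polynomials of degree at most $j+k$, put
\begin{equation}\label{Sjk}
S_{j,k}(L)=\sum_{\substack{m\text{ monic}\\ \deg m=j}}\mu(m)\sum_{\deg h\le k}\psi(L(mh)),
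\end{equation}
where $\psi$ is the standard additive character of $\Fq$ and $h=0$ is included. This sum is an integer.

\begin{thm}\label{fourth}
Let $0\le k\le j$ and $N=j+k\ge1$. For every prime power $q$,
\[\sum_LS_{j,k}(L)^4\le2^{65N+66}q^{3N+9}.\]
\end{thm}

There are $q^{N+1}$ forms $L$, so for large $q$ this is close to square-root cancellation on average. Sawin \cite{Saw1,Saw2} estimates sums of factorization functions over short intervals and progressions by passing to the variety of roots and controlling its singularities, and we start in the same way. Here the singular locus can be very large. Our main observation is that, outside a small set of $L$, it contains a linear space over $\Fq$ of the same dimension. This lets us cancel the loss against Weil's theorem. The dependence on $N$ is then controlled by an equivariant form of the $p$-adic method of Bombieri \cite{Bom} and Adolphson and Sperber \cite{AS}.

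\begin{rem}
The natural goal is $D_q(N)\le q^{(N+1)(1/2+o(1))}$, which by Theorem \ref{main} would be optimal in characteristic $2$. We do not prove this. Two separate steps stop at $2/3$: the use of a fourth moment on the minor arcs, and the treatment of denominators of degree near $N/3$ on the major arcs.
\end{rem}

\section{Notation}

Write $G_n=\{f\in\F:\deg f\le n\}$, $X=\#G_N=q^{N+1}$ and $|f|=q^{\deg f}$. Divisors, moduli and denominators are monic, and in products $P$ runs over monic irreducibles. We write $(f,g)$ and $[f,g]$ for the greatest common divisor and least common multiple. The functions $\mu,\phi,\tau,\Lambda$ have their usual meanings, so that for $f\neq0$
\begin{equation}\label{mangoldt}
\Lambda(f)=-\sum_{m\mid f}\mu(m)\deg m.
\end{equation}
Let $\Lambda'$ be the restriction of $\Lambda$ to irreducibles, and let $\omega(f)$ count the distinct prime factors of $f$.

Let $K=\Fq(t)$, $K_\infty=\Fq((1/t))$ and $\T=K_\infty/\F$. We call elements of $K/\F$ \emph{fractions}. Let $\res x$ be the coefficient of $t^{-1}$ in $x$, and put
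\[\psi(a)=\exp(2\pi i\tr_{\Fq/\Fp}(a)/p),\qquad e(x)=\psi(\res x).\]
The symbol $\E$ denotes an average.

In Sections \ref{sec:fourier}--\ref{sec:major} the field is fixed and $N\to\infty$. Implied constants there may depend on $q$ and on a fixed parameter $0<\eta<1/10$. We write $U\lessapprox V$ if $U\ll_\epsilon X^\epsilon V$ for every $\epsilon>0$. By the divisor bound, $\tau(f)$, $|f|/\phi(f)$ and $C^{\omega(f)}$ are all $\lessapprox1$ when $C$ is fixed and $f\ne0$ has degree $O(N)$.

\section{Fourier analysis in function fields}\label{sec:fourier}

The character $f\mapsto e(fx)$ of $G_N$ determines, and is determined by, the coefficients of $t^{-1},\dots,t^{-N-1}$ in $x$. As $x$ runs over $\T_N=\{a/t^{N+1}:a\in G_N\}$ we obtain each character once, and $f\mapsto\res(fx)$ runs over the linear forms on $G_N$. We put
\[\widehat F(x)=\sum_{f\in G_N}F(f)e(fx).\]
The Ramanujan sum $c_r(f)=\sum_{\den\xi=r}e(\xi f)$ is multiplicative in $r$. It satisfies $|c_r(f)|\le|(r,f)|$ and
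\begin{equation}\label{divram}
1_{m\mid f}=\frac1{|m|}\sum_{r\mid m}c_r(f).
\end{equation}

\begin{lem}[Large sieve]\label{sieve}
If $c(\xi)$ is supported on fractions with denominator of degree at most $n$, then
\[\sum_{f\in G_N}\Big|\sum_\xi c(\xi)e(\xi f)\Big|^2\le\max(X,q^{2n})\sum_\xi|c(\xi)|^2.\]
\end{lem}

\begin{proof}
Two distinct such fractions differ in one of the coefficients of $t^{-1},\dots,t^{-2n}$. So at most $\max(1,q^{2n}/X)$ of them define the same character of $G_N$. Apply Parseval's identity and Cauchy--Schwarz.
\end{proof}

We use the estimate of Hayes \cite{Hayes} in the form of \cite[Proposition 7.1]{FL}, whose proof is valid in every characteristic.

\begin{thmD}[Hayes, Weil]
Let $\Lambda_0=\sum_{\deg r\le N/4}\frac{\mu(r)}{\phi(r)}c_r$. Then $\widehat{\Lambda'}(x)-\widehat{\Lambda_0}(x)\lessapprox X^{3/4}$ uniformly for $x\in\T$.
\end{thmD}

\section{A proxy for the irreducibles and a short weight}\label{sec:weight}

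For $f\in G_N$ put
\[\Lambda^\sharp(f)=-\sum_{\substack{m\mid f\\ \deg m\le N/2}}\mu(m)\deg m,\qquad\Lambda^\flat(f)=-\sum_{\substack{m\mid f\\ N/2<\deg m\le N}}\mu(m)\deg m.\]
By \eqref{mangoldt}, $\Lambda^\sharp+\Lambda^\flat=\Lambda$ away from $0$. Its value at $0$ is $q$, because $\sum_m\mu(m)z^{\deg m}=1-qz$. Counting proper prime powers gives
\begin{equation}\label{powers}
\sum_{f\in G_N}|\Lambda^\sharp(f)+\Lambda^\flat(f)-\Lambda'(f)|\lessapprox X^{1/2}.
\end{equation}
Fix a modulus $d$ of degree at most $N$, and put $\kappa=|d|/\phi(d)\ge1$. All estimates below are uniform in $d$.

\begin{lem}\label{proxy}
There are numbers $\delta_r\lessapprox|r|X^{-1/2}$ such that, for $f\equiv1\pmod d$,
\[\Lambda^\sharp(f)=\kappa\sum_{\substack{\deg r\le N/2\\(r,d)=1}}(1+\delta_r)\frac{\mu(r)}{\phi(r)}c_r(f).\]
\end{lem}

\begin{proof}
Only $m$ coprime to $d$ can divide $f$. By \eqref{divram} we obtain an expansion over square-free $r$ coprime to $d$ of degree at most $N/2$. The coefficient of $c_r(f)$ is $-\sum_{j\le N/2}ja_jq^{-j}$, where
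\[\sum_ja_jz^j=\sum_{\substack{r\mid m\\(m,d)=1}}\mu(m)z^{\deg m}=\mu(r)z^{\deg r}(1-qz)\prod_{P\mid rd}(1-z^{\deg P})^{-1}.\]
Differentiating at $z=1/q$ gives $-\sum_{j\ge0}ja_jq^{-j}=\kappa\mu(r)/\phi(r)$. Cauchy's estimate on $|z|=q^{-\epsilon}$ gives $a_j\ll_\epsilon X^\epsilon q^{\epsilon j}$, so the terms with $j>N/2$ contribute $\lessapprox X^{-1/2}$.
\end{proof}

Next we define three functions of $f$ modulo $P$:
\begin{gather*}
\lambda_P(f)=-\frac{c_P(f+1)}{|P|-1},\qquad v_P(f)=p\,1_{P\mid f}-\sum_{c\in\Fp}1_{P\mid f-c},\\
w_P=\Big(1-\frac1{|P|}\Big)(v_P-\lambda_P).
\end{gather*}
We have $\lambda_P(-1)=v_P(-1)=-1$, so $w_P(-1)=0$. In the other classes $\lambda_P=1/(|P|-1)$. Therefore
\begin{equation}\label{local}
\lambda_Pw_P=\frac{w_P}{|P|-1},\qquad\lambda_P+w_P+\lambda_Pw_P=v_P.
\end{equation}
The coefficient of $e(bf/P)$ in $v_P$ is $0$ or $p/|P|$, and it is $0$ for $b=0$. It follows that each of $\lambda_P$, $w_P$ and $\lambda_Pw_P$ has mean zero, and has all Fourier coefficients at most $(p+1)/|P|$ in modulus.

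For square-free $r$, define $\lambda_r,v_r,w_r$ as products over $P\mid r$. Our weight is
\[W(f)=\sum_{\substack{|s|\le X^\eta\\(s,d)=1,\ \mu(s)\ne0}}w_s(f).\]
Writing $W(f)=\sum_\xi\alpha(\xi)e(\xi f)$, we have
\begin{equation}\label{Wnorm}
\sum_\xi|\alpha(\xi)|\le\sum_{|s|\le X^\eta}(p+1)^{\omega(s)}\lessapprox X^\eta.
\end{equation}

\begin{lem}\label{product}
For $f\equiv0\pmod d$ we have $\Lambda^\sharp(f+1)W(f)=\kappa\sum_\xi\beta(\xi)e(\xi f)$, where:
\begin{enumerate}
\item $\beta$ is supported on fractions whose denominator is square-free, coprime to $d$, and of norm at most $X^{1/2+\eta}$;
\item $\beta(\xi)\lessapprox1/|\den\xi|$;
\item if $|\den\xi|\le X^\eta$, then $\beta(\xi)-\beta_0(\xi)\lessapprox X^{-1/2}$ for some $\beta_0(\xi)\ge0$, with $\beta_0(0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{proxy} the product is $\kappa\sum_{r,s}(1+\delta_r)\lambda_rw_s$. The function $\lambda_rw_s$ is a product of mean zero functions modulo the primes dividing $g=[r,s]$. So it involves only fractions of denominator exactly $g$, with coefficients at most $(p+1)^{\omega(g)}/|g|$ in modulus. Each $g$ arises from at most $3^{\omega(g)}$ pairs $(r,s)$. This proves (1) and (2).

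If $|g|\le X^\eta$, then all pairs with $[r,s]=g$ occur, and $\sum_{[r,s]=g}\lambda_rw_s=v_g$ by \eqref{local}. The function $v_g$ has nonnegative Fourier coefficients, $v_1=1$, and $\delta_r\lessapprox|g|X^{-1/2}$ for $r\mid g$. This proves (3).
\end{proof}

\section{Outline of the proof}

Call a nonempty set $A\subseteq G_N$ \emph{spread away from $d$} if, whenever $(r,d)=1$ and $\deg r\le N$, each residue class modulo $r$ contains at most $|r|^{-\eta}|A|$ elements of $A$. Let $\mathcal R_n$ be the set of square-free moduli of degree $n$ coprime to $d$, and put
\[\gamma(x)=\E_{a\in A}e(ax),\qquad\mathcal E(n)=q^{-n}\sum_{\den\xi\in\mathcal R_n}|\gamma(\xi)|^2.\]
The first proposition handles the major arcs that the weight does not reach.

\begin{prop}\label{major}
Suppose that $A$ is spread away from $d$ and $|A|\ge X^{2/3+\eta}$. Then $\mathcal E(n)\lessapprox X^{-\eta^5/4}$ whenever $X^\eta\le q^n\le X^{2/3}$.
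\end{prop}

The second handles the minor arcs.

\begin{prop}\label{minor}
We have
\[\sup_{x\in\T}|\widehat{\Lambda^\flat}(x)|\lessapprox X^{3/4}\qquad\text{and}\qquad\sum_{x\in\T_N}|\widehat{\Lambda^\flat}(x)|^4\lessapprox2^{65N}X^3.\]
\end{prop}

\begin{proof}[Proof assuming Theorem \ref{fourth}]
By Lemma \ref{proxy} with $d=1$, the function $\Lambda^\sharp-\Lambda_0$ is a combination of the $e(\xi f)$ with $\deg\den\xi\le N/2$, and its coefficients are $\lessapprox X^{-1/4}$. These characters of $G_N$ are distinct, so its Fourier transform is $\lessapprox X^{3/4}$. The first bound now follows from Theorem D and \eqref{powers}.

If $L(f)=\res(fx)$, then $\widehat{\Lambda^\flat}(x)=-\sum_{N/2<j\le N}jS_{j,N-j}(L)$. So the second bound follows from Theorem \ref{fourth}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main} assuming the propositions]
Let
\[Y=\min(X^{3/4},\,2^{65N/3}X^{2/3}).\]
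Since $65/3<22$ and $\eta$ may be taken small in terms of $q$ and $\epsilon$, it suffices to show that $D_q(N)\le YX^{3\eta}$ for large $N$. Suppose that $A_0\subseteq G_N$ has no difference $P-1$ and that $|A_0|>YX^{3\eta}$.

Among the intersections $A$ of $A_0$ with a residue class to a modulus $d$ of degree at most $2N$, choose one that maximizes $|A||d|^\eta$. Comparison with $d=1$ gives $|A|\ge|A_0||d|^{-\eta}>1$. Hence $\deg d\le N$, and so
\[|A|\ge YX^{2\eta}\ge X^{2/3+\eta}.\]
Comparison with the moduli $dr$ shows that $A$ is spread away from $d$.

Define $W$ using this $d$, and let
\[I^\sharp=\E_{a,a'\in A}\Lambda^\sharp(a-a'+1)W(a-a').\]
Define $I^\flat$ in the same way with $\Lambda^\flat$. Since $\Lambda'(a-a'+1)$ always vanishes, \eqref{powers} and \eqref{Wnorm} give
\begin{equation}\label{zero}
I^\sharp+I^\flat\lessapprox X^{1/2+\eta}/|A|\le X^{-1/6}.
\end{equation}

All differences in $A$ are multiples of $d$, so $I^\sharp=\kappa\sum_\xi\beta(\xi)|\gamma(\xi)|^2$ by Lemma \ref{product}. There are $O(X^{2\eta})$ fractions with $|\den\xi|\le X^\eta$. By part (3) of that lemma they contribute at least $1-o(1)$ to the real part of the sum. By parts (1) and (2) and Proposition \ref{major}, the other fractions contribute
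\[\lessapprox\sum_{X^\eta<q^n\le X^{2/3}}\mathcal E(n)\lessapprox X^{-\eta^5/4}.\]
Thus $\Re I^\sharp\ge1-o(1)$.

For any $\xi$, Fourier inversion gives
\[\big|\E_{a,a'\in A}\Lambda^\flat(a-a'+1)e(\xi(a-a'))\big|\le\frac1X\sum_{x\in\T_N}|\widehat{\Lambda^\flat}(x)|\,|\gamma(\xi-x)|^2.\]
Here $|\gamma|\le1$ and $\sum_{x\in\T_N}|\gamma(\xi-x)|^2=X/|A|$. By the first bound of Proposition \ref{minor}, the right side is $\lessapprox X^{3/4}/|A|$. By the second bound and H\"older's inequality, it is
\[\lessapprox\frac1X(2^{65N}X^3)^{1/4}\Big(\frac X{|A|}\Big)^{3/4}=\Big(\frac{2^{65N/3}X^{2/3}}{|A|}\Big)^{3/4}.\]
It is therefore $\lessapprox(Y/|A|)^{3/4}\le X^{-3\eta/2}$. Now \eqref{Wnorm} gives $I^\flat\lessapprox X^{-\eta/2}$, which contradicts \eqref{zero} for large $N$.
\end{proof}

We prove Proposition \ref{major} in Section \ref{sec:major}, and Theorem \ref{fourth} in Sections \ref{sec:large} and \ref{sec:fixed}.

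\section{The major arcs}\label{sec:major}

We raise the major arc part of $A$ to a power before applying the large sieve. Spreadness removes the terms in which two denominators have a large common factor.

\begin{proof}[Proof of Proposition \ref{major}]
Put $R=q^n$. For $r\in\mathcal R_n$ let
\[F_r(f)=\E_{a\in A}c_r(f-a)=\sum_{\den\xi=r}\overline{\gamma(\xi)}e(\xi f),\]
and let $F=\sum_{r\in\mathcal R_n}F_r$. Then $\E_{f\in A}F(f)=R\,\mathcal E(n)$.

We first show that, for all $f\in G_N$ and all monic $u$,
\begin{equation}\label{multiples}
\sum_{r\in\mathcal R_n,\ u\mid r}|F_r(f)|\lessapprox R|u|^{-\eta}.
\end{equation}
We may assume that $(u,d)=1$ and $\deg u\le n$. A term $a=f$ contributes at most $R^2/(|u||A|)\le R/|u|$. For $h=f-a\ne0$ we have
\[\sum_{r\in\mathcal R_n,\ u\mid r}|c_r(h)|\le|(u,h)|\sum_{\deg s=n-\deg u}|(s,h)|\le|(u,h)|\,\tau(h)\frac R{|u|}.\]
Spreadness gives $\E_{a\in A}|(u,f-a)|\le\sum_{u'\mid u}|u'|^{1-\eta}\lessapprox|u|^{1-\eta}$, and \eqref{multiples} follows. The case $u=1$ shows that $\mathcal E(n)\lessapprox1$.

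Let $k$ be the least positive integer with $R^k\ge X^{1/3}$. Then $k\le1/\eta$. Also $R^k\le X^{2/3}$: this is assumed if $k=1$, and otherwise $R\le R^{k-1}<X^{1/3}$. Put $Z=X^{\eta^3/4}$, and write
\[F^k=\sum_{r_1,\dots,r_k\in\mathcal R_n}F_{r_1}\cdots F_{r_k}=H+H',\]
where $H$ is the sum over tuples with $|(r_i,r_j)|\le Z$ for all $i\ne j$. In each term of $H'$, some $r_j$ is a multiple of a divisor $u$ of another $r_i$ with $|u|>Z$. We sum over $r_j$ by \eqref{multiples}, then over $u\mid r_i$, and then over the other moduli by \eqref{multiples} with $u=1$. This gives
\begin{equation}\label{Hprime}
H'(f)\lessapprox R^kZ^{-\eta}=R^kX^{-\eta^4/4}\qquad(f\in G_N).
\end{equation}

Next write $H(f)=\sum_\xi c(\xi)e(\xi f)$. Here $|\den\xi|\le R^k$, and $c(\xi)$ is the sum of $\prod_i\overline{\gamma(\xi_i)}$ over the representations $\xi=\xi_1+\dots+\xi_k$ whose denominators $r_i$ form a tuple occurring in $H$. We claim that there are $\lessapprox Z^{2k^2}$ such representations.

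Indeed, let $u_i=(r_i,\prod_{j\ne i}r_j)$ and $s_i=r_i/u_i$. Then $|u_i|\le Z^k$. Since $r_i$ is square-free, $s_i$ is coprime to $u_i$ and to every other $r_j$. Write $\xi_i=\xi_i'+\xi_i''$ with denominators $u_i$ and $s_i$. Then $s_i\mid\den\xi$, and $\xi_i''$ is determined by $s_i$ and the partial fraction expansion of $\xi$. So there are at most $\tau(\den\xi)$ choices for $\xi_i''$ and $O(Z^{2k})$ choices for $\xi_i'$, proving the claim.

By Cauchy--Schwarz,
\[\sum_\xi|c(\xi)|^2\lessapprox Z^{2k^2}(R\,\mathcal E(n))^k\lessapprox X^{\eta/2}R^k.\]
Lemma \ref{sieve} now gives
\[\E_{f\in A}|H(f)|^2\lessapprox X^{\eta/2}R^{2k}\,\frac{\max(X/R^k,R^k)}{|A|}\le R^{2k}X^{-\eta/2}.\]
Combining this with \eqref{Hprime} and H\"older's inequality, we obtain
\[\mathcal E(n)^k\le R^{-k}\E_{f\in A}|F(f)|^k\lessapprox X^{-\eta/4}+X^{-\eta^4/4}.\]
Since $k\le1/\eta$, the proposition follows.
\end{proof}

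\section{The fourth moment over large fields}\label{sec:large}

In this section we fix $p$ and the degrees, and let $q$ tend to infinity through powers of $p$. \emph{Implied constants may depend on $p$ and the degrees, but not on $q$.} We assume that $q$ exceeds all the degrees.

\begin{prop}\label{largeq}
If $0\le k\le j$ and $N=j+k$, then $\sum_LS_{j,k}(L)^4\ll_{p,N}q^{3N+9}$.
\end{prop}

It is convenient to treat infinity like any other point. Let $V_n$ be the space of binary forms of degree $n$, so that $V_n(\Fq)$ is identified with $G_n$. Let $\tilde\mu$ be the M\"obius function of nonzero binary forms over $\Fq$. For arbitrary $j,k\ge0$, $n=j+k$ and $L\in V_n^*(\Fq)$, put
\[T_{j,k}(L)=\sum_{m\in\PP V_j(\Fq)}\tilde\mu(m)\sum_{h\in V_k(\Fq)}\psi(L(mh)).\]
This function of $L$ is invariant under $\mathrm{GL}_2(\Fq)$. Separating the $m$ that vanish at infinity gives
\begin{equation}\label{TS}
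T_{j,k}(L)=S_{j,k}(L)-S_{j-1,k}(L|_{G_{n-1}}),
\end{equation}
where $S_{-1,k}=0$. Write $T=T_{j,k}$ and $M=q^2\max(q^{n/2},q^k)$. We shall prove that
\begin{equation}\label{Tfourth}
\sum_{L\in V_n^*(\Fq)}|T(L)|^4\ll M^4q^{n+1}.
\end{equation}

This implies Proposition \ref{largeq}. Indeed, \eqref{TS} gives $S_{j,k}(L)=\sum_{i=0}^jT_{i,k}(L|_{G_{i+k}})$. Each term has $M\le q^{2+N/2}$, and each linear form on $G_{i+k}$ has $q^{N-i-k}$ extensions to $G_N$. Since \eqref{Tfourth} is trivial for $n=0$, we assume $n\ge1$.

For a nonzero form $g$ of degree at most $n$ over $\Fb$, let
\[g^\perp=\{L\in V_n^*:L(gV_{n-\deg g})=0\}.\]
This space has dimension $\deg g$. For a nonzero form $f$, let $\rad f$ be the product of its distinct linear factors, and put $f^*=f/\rad f$. Both are defined up to scalars, and they are defined over $\Fq$ if $f$ is. Counting distinct roots gives
\begin{equation}\label{strata}
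\dim\{f\in\PP V_n:\deg f^*=i\}=n-i\qquad(0\le i<n).
\end{equation}
Finally, put
\[\Sigma_L=\{f\in\PP V_n(\Fb):L\in(f^*)^\perp\},\qquad s(L)=\max(0,\dim\Sigma_L).\]

\begin{lem}\label{pointwise}
The set $\{(L,f):f\in\Sigma_L\}$ is closed, and $T(L)\ll Mq^{s(L)/2}$.
\end{lem}

\begin{proof}
Let $\mathcal Y=(\PP V_1)^n$, and let $\pi:\mathcal Y\to\PP V_n$ be the finite surjection $(l_1,\dots,l_n)\mapsto f=l_1\cdots l_n$. Consider the closed condition
\begin{equation}\label{singular}
L(l\,f/l_i)=0\quad\text{for all $i$ and all }l\in V_1.
\end{equation}
By Lagrange interpolation, the forms $l\,(\rad f)/l_i$ span $V_{\deg\rad f}$. So \eqref{singular} is equivalent to $f\in\Sigma_L$, which proves the first assertion.

For $L=0$ we have $s(L)=n$, and the bound is trivial. For $L\ne0$, the equation $L(l_1\cdots l_n)=0$ defines an ample divisor $\mathcal H\subset\mathcal Y$. Its singular locus is given by \eqref{singular}, so has dimension at most $s(L)$. Its Betti numbers are bounded independently of $L$, by constructibility.

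For a permutation $\sigma\in\mathfrak S_n$, let $\mathcal Y_\sigma$ and $\mathcal H_\sigma$ be the twists of $\mathcal Y$ and $\mathcal H$ whose rational points are the $x$ with $\mathrm{Frob}_q(x)=\sigma x$. Lemma \ref{hyperplane} in the appendix gives
\begin{equation}\label{HK}
q\,\#\mathcal H_\sigma(\Fq)-\#\mathcal Y_\sigma(\Fq)\ll q^{(n+s(L))/2+1}.
\end{equation}

For $m\in\PP V_j(\Fq)$, there are $j!$ pairs $(x,\sigma)$ in which $x$ is an ordering of the linear factors of $m$ and $\sigma\in\mathfrak S_j$ satisfies $\mathrm{Frob}_q(x)=\sigma x$. Summing over these pairs, we have
\begin{equation}\label{sign}
\tilde\mu(m)=\frac{(-1)^j}{j!}\sum_{(x,\sigma)}\sgn\sigma.
\end{equation}
Indeed, if $m$ is square-free, the cycles of $\sigma$ correspond to the prime factors of $m$. Otherwise the $\sigma$ belonging to a given $x$ form a coset of a subgroup containing a transposition, and the signs cancel.

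The inner sum in $T(L)$ equals $1+\sum_{h\in\PP V_k(\Fq)}(q1_{L(mh)=0}-1)$. Hence
\[T(L)=\sum_m\tilde\mu(m)+\frac{(-1)^j}{j!\,k!}\sum_{\sigma=(\sigma_1,\sigma_2)\in\mathfrak S_j\times\mathfrak S_k}\sgn(\sigma_1)\big(q\,\#\mathcal H_\sigma(\Fq)-\#\mathcal Y_\sigma(\Fq)\big).\]
The first sum is a coefficient of $(1-z)(1-qz)$, so it is $O(q)$. Now apply \eqref{HK}.
\end{proof}

The next lemma gives square-root cancellation on average over each space $g^\perp$.

\begin{lem}\label{variance}
If $g$ is a nonzero form over $\Fq$ of degree at most $n$, then
\[\sum_{L\in g^\perp(\Fq)}|T(L)|^2\ll M^2q^{\deg g}.\]
\end{lem}

\begin{proof}
Since $q>n$, we may use $\mathrm{GL}_2(\Fq)$ to arrange that $g$ does not vanish at infinity, and regard it as a monic polynomial. Then $g^\perp(\Fq)$ consists of the forms $L_a(f)=\res(af/g)$ with $a$ modulo $g$. By \eqref{TS} it suffices to bound $\sum_a|S_{i,k}(L_a)|^2$ for $i\le j$.

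The terms with $h=0$ contribute $O(q)$ to $S_{i,k}$. In the others write $m=m_1m_2$ and $h=h_1h_2$, where $m_1,h_1$ are monic and composed of primes dividing $g$, and $(m_2h_2,g)=1$. There are $O(1)$ choices of $(m_1,h_1)$. Fix one, and put $g'=g/(g,m_1h_1)$. By orthogonality,
\begin{multline*}
\sum_{a\bmod g}\Big|\sum_{m_2,h_2}\mu(m_2)e\Big(\frac{am_1h_1m_2h_2}g\Big)\Big|^2\\
=\frac{|g|}{\phi(g')}\sum_{\chi\bmod g'}\Big|\sum_{m_2}\mu(m_2)\chi(m_2)\Big|^2\Big|\sum_{h_2}\chi(h_2)\Big|^2.
\end{multline*}
Regard $\chi$ as a character modulo $g$. If it is nonprincipal, its $L$-function is a polynomial of degree less than $n$ whose inverse roots have modulus at most $q^{1/2}$, by Weil's theorem \cite{Rosen}. The two inner sums are then $O(q^{j/2})$ and $O(q^{1+k/2})$. If $\chi$ is principal, the first sum is a coefficient of $(1-qz)\prod_{P\mid g}(1-z^{\deg P})^{-1}$, hence is $O(q)$, and the second is at most $q^{k+1}$. In both cases the product is $O(M)$.
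\end{proof}

To combine these lemmas we must compare $q^{s(L)}$ with the number of rational points of $\Sigma_L$. The difficulty is that the components of $\Sigma_L$ need not be defined over $\Fq$.

\begin{lem}\label{dichotomy}
Let $s\ge1$. All but $O(q^{n-2s})$ of the $L\in V_n^*(\Fq)$ with $s(L)=s$ satisfy $\#\Sigma_L(\Fq)\ge q^s$.
\end{lem}

\begin{proof}
Let $g,g'$ be forms of degree at most $n$. Their common multiples in $V_n$ form a space of dimension $\max(0,n+1-\deg[g,g'])$. Therefore
\[\dim(g^\perp\cap g'^\perp)=\max\big(\deg g+\deg g'-n-1,\ \deg(g,g')\big).\]
This intersection contains $(g,g')^\perp$, so
\begin{align}
g^\perp\cap g'^\perp&=(g,g')^\perp&&\text{if }\deg[g,g']\le n+1,\label{near}\\
\dim(g^\perp\cap g'^\perp)&=\deg g+\deg g'-n-1&&\text{if }\deg[g,g']>n+1.\label{far}
\end{align}

For $f\in\Sigma_L$, let $\mathfrak c_L(f)$ be the greatest common divisor of all $g\mid f^*$ with $L\in g^\perp$. By \eqref{near}, $L\in\mathfrak c_L(f)^\perp$. Call $f_1,f_2\in\PP V_n$ \emph{distant} if $\deg[f_1^*,f_2^*]>n+1$. If $f_1,f_2\in\Sigma_L$ are not distant, then \eqref{near} gives $L\in(\mathfrak c_L(f_1),\mathfrak c_L(f_2))^\perp$, and hence $\mathfrak c_L(f_1)=\mathfrak c_L(f_2)$.

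Let $\mathcal Z$ be the set of triples $(L,f_1,f_2)$ with $f_1,f_2\in\Sigma_L$ distant. Being distant depends only on the pattern of coincidences among the roots, so $\mathcal Z$ is constructible over $\Fp$. By \eqref{strata} and \eqref{far}, its part with $\deg f_1^*=i_1$ and $\deg f_2^*=i_2$ has dimension at most
\[(n-i_1)+(n-i_2)+(i_1+i_2-n-1)=n-1.\]
So the $L$ whose fibre in $\mathcal Z$ has dimension at least $2s$ form a constructible set of dimension at most $n-1-2s$, independent of $q$. It has $O(q^{n-2s})$ rational points.

Let $L\in V_n^*(\Fq)$ lie outside this set and have $s(L)=s$. Let $\Sigma'$ be the union of the $s$-dimensional components of $\Sigma_L$. Every component of $\Sigma'\times\Sigma'$ has dimension $2s$, so the pairs that are not distant contain a dense open subset of it. Fixing a general first coordinate, we see that $\mathfrak c_L$ takes a constant value $\mathfrak c$ on a dense open subset of $\Sigma'$.

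Frobenius preserves $\Sigma'$ and commutes with $\mathfrak c_L$. Since two dense open subsets meet, $\mathfrak c$ is defined over $\Fq$ up to a scalar. Thus
\[\{f\in\PP V_n:\mathfrak c\mid f^*\}=\{f\in\PP V_n:\mathfrak c\rad(\mathfrak c)\mid f\}\]
is a projective linear space over $\Fq$. It lies in $\Sigma_L$ because $L\in\mathfrak c^\perp$, and it contains a dense subset of $\Sigma'$. It therefore has dimension $s$, and at least $q^s$ rational points.
\end{proof}

\begin{proof}[Proof of \eqref{Tfourth}]
By Lemma \ref{pointwise}, the $L$ with $s(L)=0$ contribute $O(M^4q^{n+1})$. For each $s\ge1$, the exceptions in Lemma \ref{dichotomy} contribute $O(M^4q^{2s}q^{n-2s})$. Every other $L$ satisfies $|T(L)|^2\ll M^2\#\Sigma_L(\Fq)$. By Lemma \ref{variance} and \eqref{strata}, these $L$ contribute at most a constant times
\begin{align*}
M^2\sum_L|T(L)|^2\,\#\Sigma_L(\Fq)&=M^2\sum_{f\in\PP V_n(\Fq)}\ \sum_{L\in(f^*)^\perp(\Fq)}|T(L)|^2\\
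&\ll M^4\sum_{f\in\PP V_n(\Fq)}q^{\deg f^*}\ll M^4q^n.\qedhere
\end{align*}
\end{proof}

\section{Passing to a fixed field}\label{sec:fixed}

It remains to replace the unspecified constant in Proposition \ref{largeq} by one that is exponential in $N$. We show that the fourth moment over $\mathbb F_{p^\nu}$ is a signed sum of at most exponentially many $\nu$th powers. The argument follows \cite{Bom,AS}, except that we count orbits of monomials instead of monomials.

Let $z=(x,y)$ be a list of $D$ variables, with $x$ divided into four possibly empty blocks. Let $\Gamma$ be the product of the symmetric groups of the blocks, and let $\zeta=\exp(2\pi i/p)$.

\begin{lem}\label{dwork}
Let $\Phi\in\Fp[x,y]$ be $\Gamma$-invariant, of degree at most $1$ in each $x$-variable, and of total degree at most $2$ in $y$. For $\nu\ge1$ and $q=p^\nu$, put
\[b_\nu=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sgn(\sigma)\sum_{\substack{z\in(\Fb^\times)^D\\ z^q=\sigma z}}\zeta^{\tr_{\Fq/\Fp}\Phi(z)}.\]
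Then $b_\nu=\sum_\alpha n_\alpha\alpha^\nu$ for all $\nu\ge1$, with nonzero complex numbers $\alpha$ and integers $n_\alpha$ satisfying $\sum_\alpha|n_\alpha|\le2^{12D+1}$.
\end{lem}

\begin{proof}
We may assume $D\ge1$. The group $\Fp\times\Gamma$ acts on the cover $w^p-w=\Phi(z)$ of the torus. By the Grothendieck trace formula, $b_\nu$ is the alternating trace of the $\nu$th power of Frobenius on the part of its compactly supported cohomology belonging to one character of this group. So $b_\nu=\sum n_\alpha\alpha^\nu$ with finitely many distinct $\alpha$ and nonzero integers $n_\alpha$.

By \cite[\S3.3]{Del}, each $\alpha$ is an algebraic integer with $\alpha\bar\alpha=p^i$ for some $0\le i\le2D$. Fix an embedding of the algebraic numbers in $\C_p$, and normalize $\ord p=1$. Then
\begin{equation}\label{slope}
\ord\alpha\le2D.
\end{equation}

\emph{Step 1: a $p$-adic trace formula.} Dwork's splitting function (see \cite{Dwork,AS}) is a series $\vartheta(T)=\sum\vartheta_iT^i$ with $\ord\vartheta_i\ge i/(p-1)$ such that
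\begin{equation}\label{split}
\zeta^{\tr_{\mathbb F_{p^l}/\Fp}(a)}=\prod_{0\le i<l}\vartheta(\hat a^{p^i})\qquad(l\ge1,\ a\in\mathbb F_{p^l}).
\end{equation}
Here $\hat a$ is the Teichm\"uller lift. For $u\in\Z_{\ge0}^D$, let $\|u\|$ be the larger of the greatest $x$-exponent and half the sum of the $y$-exponents. This function is homogeneous, subadditive and $\Gamma$-invariant, and it is at most $1$ on the monomials of $\Phi=\sum c_uz^u$. Put
\[E(z)=\prod_u\vartheta(\hat c_uz^u)=\sum_uE_uz^u,\qquad E^{(\nu)}(z)=\prod_{0\le i<\nu}E(z^{p^i})=\sum_uE^{(\nu)}_uz^u.\]
These series are $\Gamma$-invariant, and $\ord E_u\ge\|u\|/(p-1)$. Coefficients whose index has a negative coordinate are taken to be zero.

Suppose $z^q=\sigma z$. The $q$th power map permutes the terms $c_uz^u$ according to the action of $\sigma$ on exponents. A term in a cycle of length $l$ lies in $\mathbb F_{q^l}$, and the sum over the cycle is its trace to $\Fq$. Applying \eqref{split} in $\mathbb F_{q^l}$ to each cycle gives $\zeta^{\tr_{\Fq/\Fp}\Phi(z)}=E^{(\nu)}(\hat z)$.

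The solutions of $z^q=\sigma z$ in the torus form a group of order $\det(q-\sigma)$. The character $\hat z^u$ is trivial on it exactly when $u=qv-\sigma^{-1}v$ for some $v\in\Z^D$, which is then unique. If $u\ge0$ then $v\ge0$, as one sees from the smallest coordinate of $v$. So the inner sum in $b_\nu$ equals
\[\det(q-\sigma)\sum_{v\ge0}E^{(\nu)}_{qv-\sigma^{-1}v}=\det(q-\sigma)\Tr(U^\nu\sigma^{-1}),\]
where $Uz^v=\sum_uE_{pu-v}z^u$, so that $U^\nu z^v=\sum_uE^{(\nu)}_{qu-v}z^u$.

We let $U$ act on the Banach space $\mathcal B$ over $\C_p$ with orthonormal basis $p^{\|u\|/(p-1)}z^u$, $u\ge0$. In this basis every entry in row $u$ has order at least
\[\frac{(p\|u\|-\|v\|)+\|v\|-\|u\|}{p-1}=\|u\|.\]
Hence $U$ is completely continuous, and its traces and Fredholm determinant are defined \cite{Serre}. It commutes with $\Gamma$.

Let $\mathcal B_i$ be the subspace of $\mathcal B\otimes\bigwedge^i\C_p^D$ on which $\Gamma$ acts by $\sgn$, with $U$ acting on the first factor. Expanding $\det(q-\sigma)$ in exterior powers and averaging over $\sigma$ gives
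\[b_\nu=\sum_{i=0}^D(-1)^ip^{\nu(D-i)}\Tr(U^\nu\mid\mathcal B_i).\]
In terms of the entire functions $\Delta_i(T)=\det(1-TU\mid\mathcal B_i)$, this says that
\begin{equation}\label{fredholm}
\prod_\alpha(1-\alpha T)^{n_\alpha}=\prod_{i=0}^D\Delta_i(p^{D-i}T)^{(-1)^i}.
\end{equation}

\emph{Step 2: counting zeros.} The natural basis of $\mathcal B\otimes\bigwedge^i\C_p^D$ is indexed by pairs $(u,I)$ with $I\subseteq\{1,\dots,D\}$ of size $i$, and $\Gamma$ permutes it up to signs. So $\mathcal B_i$ has an orthonormal basis of signed orbit sums, at most one for each orbit. No division by $|\Gamma|$ is involved. In this basis, the entries of $U$ in the row of the orbit of $(u,I)$ still have order at least $\|u\|$.

Let $K_i$ be the number of these basis vectors with $\|u\|\le4D$. The coefficient of $T^l$ in $\Delta_i$ is a signed sum of $l\times l$ minors, so it has order at least $4D(l-K_i)$. Now let $l$ be the number of inverse zeros of $\Delta_i$ of order at most $2D$, counted with multiplicity. The Newton polygon of $\Delta_i$ has a vertex at $l$, so the same coefficient has order at most $2Dl$. Hence $l\le2K_i$. By \eqref{slope} and \eqref{fredholm},
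\[\sum_\alpha|n_\alpha|\le2\sum_iK_i.\]

Finally we count the orbits of pairs $(u,I)$ with $\|u\|\le4D$. There are at most $\binom{9D}D\le2^{5D}$ choices for the $y$-exponents. If the blocks have sizes $j_1,\dots,j_4$, then up to $\Gamma$ there are
\[\prod_{i=1}^4\binom{4D+j_i}{j_i}\le\binom{17D}D\le2^{6D}\]
choices for the $x$-exponents. There are $2^D$ sets $I$. Thus $\sum_iK_i\le2^{12D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Fix $p,j,k$, and let $a_\nu$ be the fourth moment over $\mathbb F_{p^\nu}$. Thus
\[a_\nu=\sum_{L}\sum_{m_1,\dots,m_4}\sum_{h_1,\dots,h_4}\mu(m_1)\cdots\mu(m_4)\,\psi\big(L(m_1h_1+\dots+m_4h_4)\big).\]
Each square-free $m_i$ is $m_i'$ or $tm_i'$ with $m_i'(0)\ne0$. Split the sum according to these alternatives, and according to which coefficients of $L,h_1,\dots,h_4$ vanish. Since $j\ge1$, there are $2^{4+(N+1)+4(k+1)}\le2^{5N+5}$ pieces.

In each piece, let $y$ be the nonzero coefficients and let the $i$th block of $x$ be the roots of $m_i'$. By \eqref{sign}, the piece equals $\pm b_\nu$ for the polynomial $\Phi=L(\sum m_ih_i)$, with a sign independent of $\nu$. This $\Phi$ satisfies the hypotheses of Lemma \ref{dwork}, with $D\le4j+(N+1)+4(k+1)=5N+5$. After collecting equal terms, we obtain
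\[a_\nu=\sum_\alpha n_\alpha\alpha^\nu,\qquad\sum_\alpha|n_\alpha|\le2^{13(5N+5)+1}=2^{65N+66},\]
with distinct $\alpha$ and nonzero $n_\alpha$.

By Proposition \ref{largeq}, the series $\sum_{\nu\ge1}a_\nu T^\nu$ converges for $|T|<p^{-3N-9}$. It represents a rational function with a pole at each $1/\alpha$. Hence every $\alpha$ has $|\alpha|\le p^{3N+9}$, and $a_\nu\le2^{65N+66}p^{\nu(3N+9)}$ for \emph{all} $\nu\ge1$.
\end{proof}

\section{Algebraic constructions}\label{sec:lower}

The first part of the following proposition completes the proof of Theorem \ref{main}. The other two can be better when $p$ is large.

\begin{prop}
Let $N\ge1$.
\begin{enumerate}
\item We have $D_q(N)\ge q^{(N+1)/p}$.
\item If $q$ is a square, then $D_q(N)\ge q^{(N+1)/4}$.
\item If $l$ is a prime not dividing $q-1$, then $D_q(N)\ge q^{\lfloor N/l\rfloor/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $A=G_N\cap\Fq[t^p]$, which has $q^{\lfloor N/p\rfloor+1}$ elements. Each $a-a'+1$ is a $p$th power, so is not irreducible.

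(2) Let $q=q_0^2$ and $A=G_N\cap\mathbb F_{q_0}[t^2]$, which has $q_0^{\lfloor N/2\rfloor+1}$ elements. Each $a-a'+1$ is either constant or a polynomial of positive even degree over $\mathbb F_{q_0}$. In the second case it is reducible over the quadratic extension $\Fq$.

(3) Let $A$ be the span of the $t^{li}$ with $1\le i\le N/l$ and $l\nmid q^i-1$. Any excluded $i$ is a multiple of the order of $q$ modulo $l$, which is at least $2$. So $\dim A\ge\lfloor N/l\rfloor/2$. For $a\ne a'$ we have $a-a'+1=g(t^l)$, where $i=\deg g\ge1$ and $l\nmid q^i-1$. If $g$ is reducible, so is $g(t^l)$. Otherwise $g$ has a root in $\mathbb F_{q^i}$, a field in which every element is an $l$th power. Then $g(t^l)$ has a root in $\mathbb F_{q^i}$ and has degree $li>i$, so it is again reducible.
\end{proof}

The least prime not dividing $q-1$ is $O(\log q)$. So (3) gives $D_q(N)\ge q^{-1/2}\exp(cN)$ for all $q$ and $N$, with an absolute constant $c>0$.

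\section{Appendix}

The following estimate is of a standard type, going back to Hooley and Katz \cite{Hoo} and Skorobogatov \cite{Sko}. We include a proof of the form we use. Cohomology is geometric, with coefficients in $\Ql$ for a prime $\ell\ne p$.

\begin{lem}\label{hyperplane}
Let $\mathcal Y$ be a smooth projective variety of pure dimension $n\ge1$ over $\Fq$. Let $\mathcal H\subset\mathcal Y$ be an ample effective divisor whose singular locus has dimension at most $s$, where $s\ge0$. Then
\[|q\,\#\mathcal H(\Fq)-\#\mathcal Y(\Fq)|\le Bq^{(n+s)/2+1},\]
where $B$ is the sum of the Betti numbers of $\mathcal H$ and $\mathcal Y$.
\end{lem}

\begin{proof}
Let $\iota:\mathcal H\to\mathcal Y$ be the inclusion, and let $\mathcal C$ be the cone of the Gysin map $\Ql(-1)[-2]\to\iota^!\Ql$. By purity, $\mathcal C$ is supported on the singular locus of $\mathcal H$.

Since $\mathcal H$ is a divisor in a smooth variety, $\Ql[n-1]$ is perverse on $\mathcal H$ \cite[\S4.1]{BBD}. By duality, so is $\iota^!\Ql[n+1]$. Hence the $b$th cohomology sheaf of $\mathcal C[n+1]$ has support of dimension at most $\min(s,-b)$, and so has no cohomology in degrees above $s-b$. Therefore $H^a(\mathcal H,\mathcal C)=0$ for $a>n+s+1$.

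Also $\mathcal Y\setminus\mathcal H$ is affine, so its cohomology vanishes in degrees above $n$. For $a>n+s+2$ we obtain Frobenius-equivariant isomorphisms
\[H^{a-2}(\mathcal H)(-1)\cong H^a_{\mathcal H}(\mathcal Y)\cong H^a(\mathcal Y).\]
These terms cancel in the trace formula for $q\,\#\mathcal H(\Fq)-\#\mathcal Y(\Fq)$. In the remaining terms every eigenvalue has modulus at most $q^{(n+s+2)/2}$, by \cite[\S3.3]{Del}.
\end{proof}

\end{document}
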